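# Quantum Annealing Effect on an Entropic Trap in a Frustrated Decorated System of Bounded Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct frustrated decorated Ising systems of $M$ spins on which quantum annealing provably outperforms thermal annealing by a factor $e^{\Omega(M)}$. The interactions are two-body, and the couplings and the number of neighbors of a spin are bounded independently of $M$. In a uniform transverse field, the energy gap relevant to the dynamics stays above a constant. The Schrödinger equation with a monotone schedule leads to an exact ground state in time $O(\log^2M)$. Single-spin-flip thermal annealing keeps an extensive residual energy for $e^{\Omega(M)}$ steps under every temperature schedule, including adaptive schedules and replica exchange. The mechanism is a decoration that gains a large zero-point energy but almost no entropy.

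## I. Introduction

Many optimization problems amount to finding the ground state of an Ising model. A thermal search may be slow because the moves toward the ground state cost energy, or because other moves outnumber them. Tanaka and Miyashita studied the second effect, *entropic slowing down*, in a frustrated bond decorated with $N$ spins [1,2]. Its thermal relaxation time is about $2^{N/2}$. For $N=6$ they showed numerically that quantum annealing [3] reaches the ground state efficiently [1]. That calculation does not give the dependence on size. Moreover, the long thermal time comes from spins with $N$ neighbors, and the relative orientation of the two system spins can be guessed with probability $1/2$.

Exponential advantages over thermal annealing are known in other settings. The spike of Farhi, Goldstone and Gutmann [4], analyzed further in [5,6], is not a sum of few-body terms. Their bush of implications is two-body, but one spin needs both a degree and a transverse field that grow with the size. With a uniform field its gap is exponentially small [4]. For two-body problems there are a measured scaling advantage [7], a quadratic speedup on flat landscapes [8], and a conditional exponential speedup with a modified driver [9]. Leng *et al.* and Zheng obtained separations of polynomial time from $\exp(M^{\Omega(1)})$ against all classical algorithms, for black-box cost functions [10]. On the classical side, lower bounds for arbitrary temperature schedules are known for independent sets [11].

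Our aim is a separation with a uniform transverse field, two-body interactions, bounded degree and bounded couplings. We obtain a constant quantum gap and a thermal time exponential in the total number of spins. Both orders are the best possible. To our knowledge, no earlier example has these properties together. The construction builds on the known fact that quantum and thermal fluctuations weight degenerate configurations differently [12].

## II. Model

Let $G$ be a $d$-regular graph on $n$ vertices, with $d=2^{18}$, whose adjacency eigenvalues other than the largest have modulus at most $d/200$. Such graphs exist for all large $n$. Indeed, for a random $d$-regular graph these moduli are at most $2\sqrt{d-1}+o(1)$ with probability tending to one [13].

Each vertex $v$ carries a *cell* of eight system spins and $k$ decoration spins, so that $M=(k+8)n$. We call a spin *on* if $\sigma^z=-1$. Let $B_v$ and $A_v$ count the system spins and the decoration spins of the cell that are on. The Hamiltonian is

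$$
\mathcal H_0=\sum_v U(A_v,B_v)+\frac1d\sum_{\{v,v'\}\in G}(B_v-B_{v'})^2, \tag{1}
$$

$$
U=KQ+\tfrac15(1-A+B),\qquad Q=A^2+B^2-AB-A .
$$

We take $k=2^{62}$ and a constant $K\ge k$ that is fixed in Sec. IV. No constant depends on $n$, and we have not tried to make the constants small. Since $A_v$ and $B_v$ are linear in the spins, (1) is a two-body Ising model of bounded degree. Spins of the same kind in a cell are coupled antiferromagnetically and are therefore frustrated.

We have
$$2Q=(A-B)^2+(1-A)^2+B^2-1,$$
and the three integers $A-B$, $1-A$, $B$ sum to one. Hence $Q\ge1$ except in the following three cases, where $Q=0$.

| $(A,B)$ | $U$ | number of configurations |
|---|---|---|
| $(0,0)$ | $1/5$ | $1$ |
| $(1,0)$ | $0$ | $k$ |
| $(1,1)$ | $1/5$ | $8k$ |

As $K\ge k$, we get $U\ge B/5$ everywhere, and $U=0$ only at $(1,0)$. The ground states thus have $(A_v,B_v)=(1,0)$ in every cell and energy zero, and

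$$
\mathcal H_0\ge\tfrac15\sum_vB_v. \tag{2}
$$

The table shows the mechanism. Entropy favors $(1,1)$, and the single configuration $(0,0)$ hardly matters thermally. A transverse field $\Gamma$, however, connects $(0,0)$ and $(1,0)$ with amplitude $\sqrt k\,\Gamma$. The resulting zero-point energy is available only when $B=0$.

**Quantum annealing.** Let $X=\sum_i\sigma_i^x$, summed over all spins, and

$$
\mathcal H(s)=s\mathcal H_0-(1-s)X,\qquad 0\le s\le1 .
$$

The initial state is the ground state of $-X$. This state and $\mathcal H(s)$ are invariant under permutations of the spins of one kind within a cell. The evolution therefore stays in the *symmetric sector*, in which each cell has the basis $|A,B\rangle$. All spectra below refer to this sector.

**Thermal annealing.** A *local search* starts from a uniformly random configuration. At each step it picks a spin uniformly at random, independently of the past, and decides whether to flip it. The decision may depend on the chosen spin, the Hamiltonian and the entire history. We impose only one rule:

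> A flip that does not raise the energy is accepted with probability at least $1/2$.

Metropolis and heat-bath dynamics obey this rule at every temperature. So the definition covers every schedule, whether monotone, oscillating or adaptive. It also covers each replica in replica exchange, if a swap is viewed as an exchange of temperatures.

**Theorem.** *The constant $K$ can be chosen so that the following hold for all large $n$.*

1. *Any local search visits a configuration with $\mathcal H_0<0.14\,n$ during its first $T\ge1$ steps with probability at most $3Te^{-n/1800}$.*
2. *For every $\Gamma\ge0$, the ground state of $\mathcal H_0-\Gamma X$ in the symmetric sector is nondegenerate, and the gap exceeds $1/20$. The gap of $\mathcal H(s)$ is bounded below by a positive constant independent of $s$ and $n$.*
3. *For $0<\epsilon<1/2$, there is a nondecreasing schedule $s(t)$ of duration $O(\log^2(M/\epsilon))$ after which a measurement of the spins gives a ground state of $\mathcal H_0$ with probability at least $1-\epsilon$. The linear schedule achieves this in time $O(M^2/\sqrt\epsilon)$.*

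Replicas or restarts multiply the bound in part 1 by their number. The order $e^{\Omega(M)}$ cannot be improved, because heat-bath dynamics at infinite temperature finds any given configuration in $O(2^M)$ expected steps.

## III. Entropic Slowing Down of the Decorated System

We prove part 1 by counting moves and applying an exponential drift bound of the usual kind [14]. Let $\bar B_v$ be the average of $B_{v'}$ over the neighbors of $v$. Two kinds of flips do not raise the energy.

- If $A_v=0$, turning on a decoration spin changes the energy by $-KB_v-\frac15<0$.
- If $B_v=0$, turning on a system spin changes it by $K(1-A_v)+\frac65-2\bar B_v$. This is nonpositive when $A_v\ge1$ and $\bar B_v\ge\frac35$.

Let $\alpha_v$ and $y_v$ be the indicators of $A_v=0$ and of $\bar B_v<\frac35$, respectively. Put

$$
\rho=\frac1n\sum_vB_v,\qquad L=\sum_v\Big(B_v-\frac8k\alpha_v\Big).
$$

Then $\rho-0.01\le L/n\le\rho$. Let $\Delta L$ be the change of $L$ in one step. Expectations below are conditional on the past.

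Consider one cell. At most $B_v$ flips lower $B_v$. If $B_v=\alpha_v=y_v=0$, eight flips raise it, each accepted with probability at least $1/2$. The indicator of this case is at least $1-B_v-\alpha_v-y_v$. At most one flip raises $\alpha_v$. If $\alpha_v=1$, then $k$ flips lower it, each accepted with probability at least $1/2$. Therefore

$$
\begin{aligned}
M\,\mathbb E[\Delta L]&\ge\sum_v\Big[4(1-B_v-\alpha_v-y_v)-B_v+\frac8k\Big(\frac k2\alpha_v-1\Big)\Big]\\
&=n\Big(4-5\rho-\frac8k\Big)-4\sum_vy_v .
\end{aligned}\tag{3}
$$

Suppose that $L$ lies in the band $[0.70n,\,0.75n]$. Then $0.70\le\rho\le0.76$. The eigenvalue condition on $G$ and $B_v\le8$ give

$$
\sum_v(\bar B_v-\rho)^2\le200^{-2}\sum_v(B_v-\rho)^2\le\frac{8\rho n}{200^2}.
$$

Each vertex with $y_v=1$ contributes more than $1/100$ to the left side, so $\sum_vy_v\le\rho n/50$. By (3), $M\,\mathbb E[\Delta L]\ge n/10$ in the band.

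We also have $|\Delta L|\le1$ and
$$M\,\mathbb E[(\Delta L)^2]\le n\big(8+k(8/k)^2\big)\le9n .$$
Using $e^x\le1+x+x^2$ for $|x|\le1$, we find in the band

$$
\mathbb E\big[e^{-\Delta L/90}\big]\le1-\frac nM\Big(\frac1{900}-\frac9{8100}\Big)=1 .
$$

Thus $e^{-L/90}$ is a supermartingale until $L$ leaves the band. A trajectory entering the band from above has $L>0.75n-1$. By optional stopping, it leaves through the bottom with probability at most $e^{-(0.05n-1)/90}$.

Initially the $8n$ system spins are independent and uniform. By Hoeffding's inequality, $L>0.75n$ except with probability $e^{-n}$. We sum over the at most $T$ times of entry into the band. The probability of reaching $L<0.70n$ within $T$ steps is then at most

$$
e^{-n}+Te^{1/90}e^{-n/1800}\le3Te^{-n/1800}.
$$

While $L\ge0.70n$, Eq. (2) gives $\mathcal H_0\ge0.14n$. This proves part 1. ∎

The proof never uses the small Boltzmann weight of an uphill move. Even a search that accepts exactly the uphill moves it wants is trapped, since there are too few of them.

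## IV. Energy Gap of the Decorated System in a Transverse Field

We first give a criterion for a gap and then verify it for all $\Gamma$.

### A. Stability of the gap

We say that an operator on the cells has *perturbative form* if, up to an additive constant, it equals

$$
H=D+\sum_eV_e,\qquad D=\sum_vh_v+\sum_eW_e ,
$$

with the following properties. Here $e$ runs over the edges of $G$, and $V_e$, $W_e$ act on the two cells of $e$.

**(a)** The operator $h_v$ acts on cell $v$ and annihilates a unit vector $\Omega_v$. For some $\gamma>0$, it satisfies $h_v\ge\gamma P_v$, where $P_v=1-|\Omega_v\rangle\langle\Omega_v|$.

**(b)** We have $0\le W_e\le w$. Each $W_e$ commutes with every $P_v$ and annihilates $\Omega=\bigotimes_v\Omega_v$.

**(c)** With $\eta=\max_e\|V_e\|$ and $\omega=1+dw/\gamma$, we have $d\eta\le2^{-15}\gamma/\omega$.

We write $\Lambda=\max_v\|h_v\|+dw$.

**Lemma 1.** *A Hermitian operator of perturbative form has a nondegenerate ground state and a gap larger than $\gamma/2$.*

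We use the ansatz of Kirkwood and Thomas [15], as developed by Yarotsky [16] and by Bravyi, DiVincenzo and Loss [17]. The theorem of [17] treats qubits with $W_e=0$. We need interactions $W_e$ that are not small, and we shall reuse the estimates in Sec. V, so we give a full proof.

*Proof.* For a nonempty set $S$ of cells, let $\mathcal K_S$ be the subspace with $P_v=1$ on $S$ and $P_v=0$ elsewhere. These subspaces decompose $\Omega^\perp$. The operator $D$ preserves each of them, and

$$
\gamma|S|\le D\le\Lambda|S|\quad\text{on }\mathcal K_S .
$$

Let $D^{-1}$ be the inverse of $D$ on $\Omega^\perp$, extended by zero on $\Omega$.

For $c=\sum_Sc_S$ with $c_S\in\mathcal K_S$, define the creation operator $\hat c=\sum_S|c_S\rangle\langle\Omega_S|$. Here $\Omega_S=\bigotimes_{v\in S}\Omega_v$, and each term acts only on the cells in $S$. Then $\hat c\,\Omega=c$. All creation operators commute, because terms with overlapping supports have product zero. We use the norms

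$$
\|c\|_1=\sum_S\|c_S\|,\qquad \|c\|_{\rm loc}=\max_v\sum_{S\ni v}\|c_S\| .
$$

They satisfy $\|\hat c\|\le\|c\|_1\le\sum_S|S|\,\|c_S\|\le n\|c\|_{\rm loc}$. When $\|\cdot\|_1$ is applied to a general vector, its component along $\Omega$ is dropped.

*Commutator bounds.* Let $O_e$ be edge operators of norm at most $\theta$, and let $\phi_i\in\mathcal K_{S_i}$. The vector

$$
\xi=[\cdots[O_e,\hat\phi_1],\ldots,\hat\phi_j]\,\Omega
$$

vanishes unless every $S_i$ meets $e$. Its norm is at most $2^j\theta\prod_i\|\phi_i\|$. Its component in $\mathcal K_Y$ vanishes unless $Y\setminus e=(\bigcup_iS_i)\setminus e$. There are at most four such $Y$, so

$$
\|\xi\|_1\le2^{j+1}\theta\prod_i\|\phi_i\| . \tag{4}
$$

We claim that, for $c^1,\dots,c^j\in\Omega^\perp$,

$$
\Big\|D^{-1}\sum_e[\cdots[O_e,\hat c^1],\ldots,\hat c^j]\Omega\Big\|_{\rm loc}
\le(2+3j)4^j\,\frac{d\theta}\gamma\prod_i\|c^i\|_{\rm loc}. \tag{5}
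$$

To see this, fix $v$ and sum over the components $Y\ni v$. On each of them $D^{-1}$ gives a factor of at most $1/(\gamma|Y|)$. For a given edge, the sum of $\|c^i_S\|$ over the sets $S$ meeting it is at most $2\|c^i\|_{\rm loc}$. By (4), the $d$ edges containing $v$ therefore give the term $2\cdot4^j$ in (5).

If $v\notin e$, then $v\in S_i$ for some $i$, and $|Y|\ge|S_i\setminus e|\ge|S_i|/3$. At most $d|S_i|$ edges meet $S_i$, so the factor $|S_i|$ cancels. Each of the $j$ choices of $i$ gives $3\cdot2^{j+1}\cdot2^{j-1}=3\cdot4^j$. This proves (5).

*An eigenvector.* Write $\operatorname{ad}O=[O,\hat c]$. The commutator $[h_v,\hat c]$ is a creation operator, so the higher commutators of $h_v$ vanish. Also $W_e\Omega=0$. Hence the component of $e^{-\hat c}He^{\hat c}\Omega$ in $\Omega^\perp$ is

$$
D\big(c-F(c)\big), \tag{6}
$$

where

$$
F(c)=-D^{-1}\sum_e\Big(\sum_{j\ge0}\frac{\operatorname{ad}^jV_e}{j!}+\sum_{j\ge2}\frac{\operatorname{ad}^jW_e}{j!}\Big)\Omega .
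$$

Define
$$g(x)=\sum_{j\ge0}(2+3j)\frac{(4x)^j}{j!}=(2+12x)e^{4x}.$$
On $[0,\frac14]$ we have $g'<87$ and $g''<480$. Set $r=2^{-12}/\omega$, so that $d\eta/\gamma\le r/8$. By (5), $\|F(0)\|_{\rm loc}\le r/4$. By (5) and multilinearity, the Lipschitz constant of $F$ on the ball $\|c\|_{\rm loc}\le r$ is at most

$$
\frac{d\eta}\gamma g'(r)+\frac{dw}\gamma\big(g'(r)-g'(0)\big)\le11r+480\,\omega r<\frac14 . \tag{7}
$$

These two bounds do not require $V_e$ to be Hermitian. They show that $F$ has a fixed point $c_*$ in the ball. Thus $\tilde H=e^{-\hat c_*}He^{\hat c_*}$ satisfies $\tilde H\Omega=E\Omega$ for some $E$.

*The rest of the spectrum.* For $\phi\in\mathcal K_S$ we have

$$
(\tilde H-E)\phi=[\tilde H,\hat\phi]\Omega=D\phi+R\phi .
$$

Here $R\phi$ is the sum of the terms $[\operatorname{ad}^jV_e,\hat\phi]\Omega/j!$ with $j\ge0$ and $[\operatorname{ad}^jW_e,\hat\phi]\Omega/j!$ with $j\ge1$, taken at $c=c_*$. At most $d|S|$ edges contribute. By (4),

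$$
\|R\phi\|_1\le4d|S|\big(\eta e^{4r}+w(e^{4r}-1)\big)\|\phi\|\le\frac\gamma4|S|\,\|\phi\| .
$$

The spectrum of $\tilde H$ is that of $H$, so it is real. Suppose that $\tilde H-E$, acting on the quotient by $\Omega$, has an eigenvalue $\lambda\le\gamma/2$ with eigenvector $\phi=\sum_S\phi_S$. Then

$$
\frac\gamma2\sum_S|S|\,\|\phi_S\|\le\|(D-\lambda)\phi\|_1=\|R\phi\|_1\le\frac\gamma4\sum_S|S|\,\|\phi_S\| ,
$$

which is impossible. So $E$ is simple, and all other eigenvalues exceed $E+\gamma/2$. ∎

### B. Strong and weak transverse fields

**Lemma 2.** *For a sufficiently large constant $K$ and every $\Gamma\ge0$, the operator $\mathcal H_0-\Gamma X$ has perturbative form with*

$$
\gamma\ge\tfrac1{10},\qquad\omega\le641,\qquad d\eta\le2^{-16}\gamma/\omega .
$$

*The operator $\mathcal H(s)$ has such a form with the same bounds on $\omega$ and $\eta$, and with $\gamma\ge\gamma_*>0$ and $\Lambda\le\Lambda_*$. The constants $\gamma_*,\Lambda_*$ are independent of $s$ and $n$.*

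*Proof.* Let $X^a$ and $X^b$ be the sums of $\sigma^x$ over the decoration spins and the system spins of a cell. Their nonzero matrix elements are

$$
\langle A+1|X^a|A\rangle=\sqrt{(A+1)(k-A)},\qquad
\langle B+1|X^b|B\rangle=\sqrt{(B+1)(8-B)},
$$

and their transposes.

We shall use the following elementary limit twice. Let $\Pi$ project onto $\ker Q$, and let $Z$ be Hermitian with $\|Z\|\le b$. For every $\delta>0$,

$$
\pm(\Pi Z\Pi^\perp+\Pi^\perp Z\Pi)\le\delta\,\Pi+(b^2/\delta)\,\Pi^\perp .
$$

By the min–max principle, as $x\to\infty$ the lowest eigenvalues of $xQ+Z$ converge to those of $\Pi Z\Pi$ on $\ker Q$, and the others diverge. This is uniform over $\|Z\|\le b$. It also holds separately in each block that is preserved by both $Q$ and $Z$.

*Strong field.* Consider the cell operator $xQ-X^a-X^b$ for $x\ge0$. Its off-diagonal elements are nonpositive and connect all states $|A,B\rangle$. By the Perron–Frobenius theorem its gap is positive, and the gap is continuous in $x$. As $x\to\infty$, its three lowest eigenvalues tend to $0$ and $\pm\sqrt{k+8}$. The gap therefore has a positive infimum $\kappa$, which depends only on $k$. The case $x=0$ shows $\kappa\le2$.

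Put $\Gamma_1=2(2^{22}+k+8)/\kappa$, which does not depend on $K$. For $\Gamma\ge\Gamma_1$ choose

$$
h_v=U-\Gamma(X^a+X^b),\qquad W_e=0,\qquad V_e=\frac1d(B_v-B_{v'})^2 .
$$

Here and below, $h_v$ is shifted so that its lowest eigenvalue is zero. The values of $\frac15(1-A+B)$ lie in an interval of length $(k+8)/5$. So the gap of $h_v$ is at least

$$
\kappa\Gamma-\frac{k+8}5\ge\gamma:=\frac{\kappa\Gamma}2\ge2^{22}.
$$

We have $\omega=1$ and $d\eta\le64\le2^{-16}\gamma$, as required.

*Weak field.* For $0\le\Gamma\le\Gamma_1$ choose instead

$$
h_v=U-\Gamma X^a,\qquad W_e=\frac1d(B_v-B_{v'})^2,\qquad V_e=-\frac\Gamma d\big(X^b_v+X^b_{v'}\big).
$$

Now $h_v$ commutes with $B_v$. In the basis $|0,0\rangle,|1,0\rangle,|1,1\rangle$, the compression of $U-\Gamma X^a$ to $\ker Q$ is

$$
\begin{pmatrix}1/5&-\sqrt k\,\Gamma&0\\-\sqrt k\,\Gamma&0&0\\0&0&1/5\end{pmatrix}.
$$

Its lowest eigenvalue belongs to the block $B=0$, and its gap is

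$$
\tfrac1{10}+\sqrt{\tfrac1{100}+k\Gamma^2}\ \ge\ \max\big(\tfrac15,\sqrt k\,\Gamma\big).
$$

Apply the limit above in each block of fixed $B$. We can fix $K\ge k$ so large that, for all $\Gamma\le\Gamma_1$, the three lowest eigenvalues of $U-\Gamma X^a$ are within $1/20$ of their limits. The ground state $\Omega_v$ then has exactly $B_v=0$, and the gap of $h_v$ is at least

$$
\gamma:=\tfrac12\max\big(\tfrac15,\sqrt k\,\Gamma\big).
$$

Since $B_v\Omega_v=0$, the operator $B_v$ commutes with $P_v$. Hence (b) holds with $w=64/d$, and $\omega\le641<2^{10}$. Finally, $\gamma\ge2^{30}\Gamma$ gives $d\eta\le16\Gamma\le2^{-16}\gamma/\omega$.

*Rescaling.* For $s>0$ we have $\mathcal H(s)=s(\mathcal H_0-\Gamma X)$ with $\Gamma=(1-s)/s$. Multiplication by $s$ preserves $\omega$ and $\eta/\gamma$. The rescaled $\gamma$ is $(1-s)\kappa/2\ge\kappa/4$ in the strong-field case. It is at least $1/[10(1+\Gamma_1)]$ in the weak-field case. At $s=0$ we take $h_v=-X^a-X^b$ and $V_e=W_e=0$. All rescaled local terms are bounded uniformly in $s$ and $n$. ∎

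Lemmas 1 and 2 prove part 2 of the theorem.

## V. Real Time Dynamics of the Decorated System by the Schrödinger Equation

For the linear schedule we use the adiabatic theorem of Jansen, Ruskai and Seiler [18]. Consider an affine path $H(s)$, $0\le s\le1$, with a nondegenerate ground state and gap at least $\Delta$, traversed in time $\tau$. The amplitude for leaving the ground state is at most

$$
\frac1\tau\Big(\frac{2\|H'\|}{\Delta^2}+\frac{7\|H'\|^2}{\Delta^3}\Big).
$$

Here $\|H'\|=O(M)$ and $\Delta$ is a constant, so $\tau=O(M^2/\sqrt\epsilon)$ suffices. The same bound holds for the protocol of [1], which starts in the ground state at a fixed field $\Gamma_0$ and uses $\Gamma(t)=\Gamma_0(1-t/\tau)$.

A smoother schedule removes the power of $M$. We combine the ansatz of Sec. IV with a superadiabatic iteration [19] and a polynomial schedule whose derivatives vanish at its ends [20]. Related many-body adiabatic theorems for lattices are in [21]. The argument below needs no bound on the growth of balls in $G$.

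For an integer $p\ge1$, let

$$
z_p(u)=(2p+1)\binom{2p}p\int_0^u[x(1-x)]^p\,dx .
$$

This function increases from $0$ to $1$ on $[0,1]$.

**Lemma 3.** *Let $H(z)=D+\sum_e(V_e+zV'_e)$ be Hermitian for real $z$. Assume (a) and (b), and assume that $V_e+zV_e'$ satisfies (c) for all complex $|z|\le2$. Put $\tau=40p(p+1)/\gamma$. The evolution under $H(z_p(t/\tau))$, $0\le t\le\tau$, takes the ground state of $H(0)$ to that of $H(1)$, up to a phase and a norm error $O\big((1+\tau\Lambda)\,n\,2^{-p}\big)$.*

*Proof.* For $0\le j\le p$, let $\mathcal D_j$ be the set of complex $u$ whose distance from $[0,1]$ is at most

$$
\frac1{10p}\Big(1-\frac j{p+1}\Big).
$$

On $\mathcal D_0$,

$$
|z_p'(u)|\le(2p+1)\,|4u(1-u)|^p\le(2p+1)\Big(1+\frac1{5p}\Big)^{2p}\le(2p+1)e^{2/5},
$$

so $|z_p(u)|\le2$ there. Let $F_u$ be the map $F$ of Lemma 1 for $H(z_p(u))$. For all $u\in\mathcal D_0$, it obeys (7) and $\|F_u(0)\|_{\rm loc}\le r/4$.

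*Iteration.* Define vector-valued polynomials in $u$ by

$$
c^{(0)}=0,\qquad c^{(j+1)}=F_u\big(c^{(j)}\big)+\frac i\tau D^{-1}\partial_uc^{(j)},
$$

and put $f_j=c^{(j+1)}-c^{(j)}$. We claim that

$$
\sup_{\mathcal D_j}\|f_j\|_{\rm loc}\le2^{-j}\,\frac r4\qquad(0\le j\le p). \tag{8}
$$

This holds for $j=0$. If it holds below $j$, then $c^{(j)}$ and $c^{(j-1)}$ lie in the ball of radius $r$ on $\mathcal D_j$. We bound the difference of their images under $F_u$ by (7). We bound $\partial_uf_{j-1}$ by Cauchy's estimate on discs of radius $1/[10p(p+1)]$. This gives

$$
\sup_{\mathcal D_j}\|f_j\|_{\rm loc}\le\Big(\frac14+\frac{10p(p+1)}{\gamma\tau}\Big)\sup_{\mathcal D_{j-1}}\|f_{j-1}\|_{\rm loc}.
$$

The bracket equals $1/2$, which proves (8).

*An approximate solution.* Put $c(t)=c^{(p)}(t/\tau)$ and $H_t=H(z_p(t/\tau))$. Define

$$
E(t)=\langle\Omega|e^{-\hat c}H_te^{\hat c}|\Omega\rangle,\qquad
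\varphi(t)=e^{-i\int_0^tE}\,e^{\hat c(t)}\Omega .
$$

Creation operators commute, so (6) yields

$$
e^{-\hat c}(H_t-i\partial_t)e^{\hat c}\Omega=E\Omega+D\big(c-F_{t/\tau}(c)\big)-i\dot c=E\Omega-Df_p .
$$

Hence

$$
i\dot\varphi=\big(H_t+\widehat{Df_p}\big)\varphi,\qquad
\big\|\widehat{Df_p}\big\|\le\Lambda n\|f_p\|_{\rm loc}\le\Lambda n2^{-p}.
$$

Let $\mathcal U$ be the exact evolution operator over $[0,\tau]$. The Dyson series in the interaction picture gives

$$
\|\varphi(\tau)-\mathcal U\varphi(0)\|\le\big(e^{\tau\Lambda n2^{-p}}-1\big)\|\varphi(0)\| . \tag{9}
$$

*Endpoints.* At $u=0$ and $u=1$, the derivatives of $z_p$ of orders $1,\dots,p$ vanish. By induction, the derivatives of $c^{(j)}$ of orders $1,\dots,p+1-j$ vanish there for $1\le j\le p$. At each endpoint, $c^{(p)}$ is therefore the $p$-th iterate of $F_u$ applied to $0$. By (7), it is within $4^{-p}r$ of the fixed point $c_*$ in the norm $\|\cdot\|_{\rm loc}$.

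Now $e^{\hat c}\Omega=e^{\hat c-\hat c_*}\,e^{\hat c_*}\Omega$, where $\|\hat c-\hat c_*\|\le n4^{-p}$ and $e^{\hat c_*}\Omega$ is the ground state. Thus $\varphi(0)$ and $\varphi(\tau)$ are multiples of the respective ground states, with relative error at most $e^{n4^{-p}}-1$. Together with (9), this proves the lemma when $(1+\tau\Lambda)n2^{-p}$ is smaller than a fixed constant. Otherwise the claim is trivial. ∎

To finish the proof of part 3, divide $0\le s\le1$ into intervals of equal length $\ell$. On the interval starting at $s_0$,

$$
\mathcal H(s_0+\ell z)=\mathcal H(s_0)+\ell z(\mathcal H_0+X).
$$

The operator $\mathcal H_0+X$ is a sum of edge terms of norm at most $C/d$, with $C$ independent of $n$. Choose the constant $\ell$ so that $2\ell C\le2^{-16}\gamma_*/641$. Lemma 2 leaves a factor of two to spare in (c), so Lemma 3 applies on every interval.

We traverse the intervals in order, each with the schedule $s_0+\ell z_p$. Their number is independent of $n$, and the errors add by unitarity. The total time is $O(p^2)$ and the total error is $O(p^2M2^{-p})$. A choice $p=O(\log(M/\epsilon))$ makes the error at most $\epsilon$.

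The ground state at $s=1$ is $\bigotimes_v|1,0\rangle$, which is a superposition of classical ground states of $\mathcal H_0$. This completes the proof of the theorem. ∎

## VI. Conclusion

We have shown that quantum annealing can overcome an entropic trap with a constant gap, in a two-body Ising system of bounded degree and bounded couplings. Thermal annealing follows the number of available moves, which favors $B=1$ in every cell. The expander prevents the correct phase from nucleating locally. Quantum annealing follows the zero-point energy $\sqrt k\,\Gamma$ of the decoration, which favors $B=0$. The resulting times are $e^{\Omega(M)}$ and $O(\log^2M)$.

The instances are constructed, their ground states can be read off from (1), and the constants are very large. The lower bound concerns single-spin-flip searches with random choice of the spin. It makes no claim about cluster moves, population methods or path-integral Monte Carlo. Unlike the bond of [1], the trap is also bounded by an energy barrier at low temperature, although the lower bound holds however uphill moves are accepted. It remains open whether the same separation is possible at bounded degree with no energy barrier at all.
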